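\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title[The second counting coefficient]
{An elementary derivation of the second counting coefficient of operators of Dirac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a self-adjoint Dirac type operator over a closed Riemannian manifold.
Li and Strohmaier computed the second coefficient of its mollified counting function,
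microlocalized by an arbitrary classical pseudodifferential operator, and showed that the local
coefficient vanishes exactly for generalized Dirac operators. We give short proofs of these
results in their full generality. The coefficient is read off from the Fourier transform of a
Gaussian times an affine function, and the vanishing criterion follows from a family of
commuting projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a hermitian vector bundle over a closed Riemannian manifold $(M,g)$ of dimension $d$,
and let $\mu_g$ be the Riemannian measure. We fix a self-adjoint operator $D$ of Dirac type on
sections of $E$, that is, a first order differential operator whose square $P=D^2$ has
principal symbol $|\xi|_g^2\,\mathrm{Id}_E$. We identify $TM$ with $T^*M$ and write the principal symbol of $D$ as
$\sigma_D(\xi)=\ii\gamma(\xi)$, so that
\[
\gamma(\xi)\gamma(\eta)+\gamma(\eta)\gamma(\xi)=-2g(\xi,\eta).
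\]
For a local orthonormal frame $\{e_k\}$ of $TM$ we put $\gamma_k=\gamma(e_k)$.

A connection $\nabla$ on $E$ is compatible with $\gamma$ if
$[\nabla_X,\gamma(Y)]=\gamma(\nabla^g_XY)$ for all vector fields $X,Y$, where $\nabla^g$ is the
Levi-Civita connection. Such connections exist (\cite{BG}). Each of them gives a decomposition
\[
D=\gamma\nabla+\psi,\qquad \gamma\nabla=\sum_k\gamma_k\nabla_{e_k},
\]
with a potential $\psi\in C^\infty(M;\End(E))$, and we set $\widehat\psi=\sum_k\gamma_k\psi\gamma_k$.
If $\psi=0$ for some compatible connection, one calls $D$ a generalized Dirac operator.

Let $\{\phi_j\}$ be an orthonormal basis of $L^2(M;E)$ with $D\phi_j=\mu_j\phi_j$, and let $A$ be a
classical pseudodifferential operator of order $m\in\mathbb R$. The counting function microlocalized by $A$
has derivative
\[
N_A'=\sum_j\langle A\phi_j,\phi_j\rangle\,\delta_{\mu_j}.
\]
This distribution is tempered, since the weights and the number of eigenvalues grow at most
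polynomially. Take $\chi\in\sS(\mathbb R)$ whose Fourier transform $\sF\chi$ equals $1$ near $0$
and has sufficiently small support. The mollified counting coefficients are defined by the
classical expansions
\begin{align}
(\chi*N_A')(\pm\mu)&\sim\sum_{k\ge0}\sA_k(A,\pm D)\,\mu^{d+m-k-1},\label{defA}\\
\sum_j\chi(\mu-\mu_j)\,\phi_j(x)\otimes\phi_j(x)^*&\sim\sum_{k\ge0}\sL_k(D)(x)\,\mu^{d-k-1}\label{defL}
\end{align}
as $\mu\to\infty$ (see \cite{DG,Ivrii,Sandoval}, and \cite[Section 1]{LS} for this formulation).
Here $\sL_k(D)\in C^\infty(M;\End(E))$ and \eqref{defL} is uniform in $x$. Hence every smooth
endomorphism $F$ of $E$ satisfies
\begin{equation}\label{AL}
\sA_k(F,D)=\int_M\Tr(F\sL_k(D))\,d\mu_g.
\end{equation}
The theorems below presuppose these expansions, and we use them only as definitions of the
numbers to be computed.

The coefficient $\sA_1(A,D)$ was found by Sandoval (\cite{Sandoval}) for $A=\mathrm{Id}_E$, and
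for scalar functions $A$ it follows from the work of Branson and Gilkey (\cite{BG}).
Chervova, Downes and Vassiliev treated first order systems whose principal symbol has simple
eigenvalues (\cite{CDV1}) and characterized the massless Dirac operator in dimension three (\cite{CDV2}).
For Dirac type operators the general answer is due to Li and Strohmaier. We shall prove
all three of their main results (\cite[Theorems 1.1--1.3]{LS}). Below $\sigma_A$ is the principal symbol of $A$,
$\Sub(A)$ is the sub-principal symbol in a local frame of $E$ (see \eqref{sub}), and the unit
cotangent bundle $T_1^*M$ carries the measure $dS(\xi)\,d\mu_g(x)$.

\begin{theorem}\label{thm1}
For every classical pseudodifferential operator $A$ of order $m\in\mathbb R$,
\begin{align*}
\sA_1(A,D)={}&\frac1{2(2\pi)^d}\int_{T_1^*M}\Tr\Big(\Sub(A)-\frac{d+m-1}2\,\sigma_A\Sub(D^2)\Big)\\
&+\frac1{2(2\pi)^d}\int_{T_1^*M}\Tr\Big(\Sub(AD)-\frac{d+m}2\,\sigma_A\sigma_D\Sub(D^2)\Big).
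\end{align*}
In both terms the integral over each cosphere is independent of the local frame of $E$.
\end{theorem}

\begin{theorem}\label{thm2}
If $\psi$ is the potential of $D$ with respect to any compatible connection, then
\begin{equation}\label{L1}
\sL_1(D)=\frac1{(4\pi)^{d/2}\,\Gamma(\frac d2)}\cdot\frac{\widehat\psi-(d-2)\psi}2 .
\end{equation}
Equivalently, for every smooth endomorphism $F$ of $E$,
\[
\sA_1(F,D)=\frac1{(4\pi)^{d/2}\,\Gamma(\frac d2)}\int_M\Tr\Big(F\,\frac{\widehat\psi-(d-2)\psi}2\Big)d\mu_g .
\]
\end{theorem}

\begin{theorem}\label{thm3}
The coefficient $\sL_1(D)$ vanishes identically precisely when $D$ is a generalized Dirac operator.
\end{theorem}

In \cite{LS} the number $\sA_1(A,D)$ is first identified with a Wodzicki residue. This takes
Seeley's powers of $P$, the meromorphic continuation of a zeta function, a full heat expansion
with logarithms, and the theorem of Guillemin and Wodzicki on its first logarithmic coefficient.
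The residue is then evaluated from its trace property and the sub-principal symbol of $P^q$.
A second proof of Theorem \ref{thm2} in \cite{LS} varies a known heat invariant by means of a
Bochner--Weitzenb\"ock formula. Theorem \ref{thm3} is deduced there from the classification of
Clifford modules, separately for even and odd $d$.

Avetisyan, Sj\"ostrand and Vassiliev (\cite{ASV}) later simplified the computation of \cite{CDV1}.
They observed that, once an expansion is known to exist, its coefficients can be identified
from a more convenient function of the operator, and they used the symbol calculus of the resolvent.
We follow the same principle. Their result concerns the scalar density $\Tr\sL_1$ and assumes
simple eigenvalues, which for a Dirac type operator restricts $E$ to rank at most two.
Bochniak, D\c{a}browski, Sitarz and Zalecki (\cite{BDSZ}) computed the residue of $FD|D|^{-d}$ for
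even $d$ from the symbols of negative powers of $D^2$. This gives the residue form of Theorem \ref{thm2}
and of the easy implication in Theorem \ref{thm3}.

Our proof rests on two observations. First, in normal coordinates at a point $y$ the heat kernel of $P$ has
Fourier transform
\[
\big(1-t\Sub(P)(y,\xi)\big)\,e^{-t|\xi|^2},
\]
up to an error that a crude Sobolev estimate controls. Multiplying by the symbol of $A$ and
using polar coordinates produces the first integrand of Theorem \ref{thm1}, up to a divergence.
The factor $\frac{d+m-1}2$ is just $\Gamma(z+1)/\Gamma(z)$ at $z=\frac{d+m-1}2$. Second,
\[
\frac{\widehat\psi-(d-2)\psi}2=\psi-\sum_{k=1}^d\Pi_k\psi
\]
for certain commuting projections $\Pi_k$, and this settles Theorem \ref{thm3} in all dimensions at once.
The computation needs no residue, zeta function, fractional power, resolvent calculus, previously known
heat expansion or representation theory. From the theory of pseudodifferential operators (\cite{Shubin})
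it uses Sobolev continuity, elliptic regularity and the first two terms of the composition formula.

Several ingredients are borrowed. The approximate heat kernel is a truncation of the classical
Minakshisundaram--Pleijel parametrix (see \cite[Chapter 2]{BGV}); for heat traces weighted by
differential operators see \cite{BG,BGVa}. That heat expansions can lead to Theorem \ref{thm1} is
remarked in \cite{LS}. The removal of the mollifier, the raising of the order by powers of $P$,
the splitting into $A$ and $AD$, the spherical average in Subsection \ref{ss2} and the
connection $\nabla-L$ of Section \ref{s4} all occur there too. This connection is the Bochner connection of $D^2$.
Ackermann and Tolksdorf (\cite{AT}) studied its compatibility in even dimensions by expanding in
Clifford monomials, and the algebraic content of Theorem \ref{thm3} is stated for graded modules in
\cite[Section 2]{Tolksdorf}. Projections like $\Pi_k$ are familiar within Clifford algebras (see e.g.\ \cite{Shirokov}).

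Section \ref{s2} computes two terms of the heat expansion with a pseudodifferential weight.

Section \ref{s3} compares them with the counting coefficients and proves Theorems \ref{thm1} and \ref{thm2}.

Section \ref{s4} proves Theorem \ref{thm3}.

The following conventions stay in force:
\begin{itemize}
\item $B$ is a classical pseudodifferential operator of order $r\in\mathbb R$ on sections of $E$,
\item $\sF u(\xi)=\int e^{-\ii x\cdot\xi}u(x)\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
\item $\|\cdot\|_s$ is the norm of the Sobolev space $H^s$, and $0<t\le1$.
\end{itemize}

\section{A two-term heat expansion}\label{s2}

\subsection{Local coefficients}

Fix $y\in M$, Riemannian normal coordinates $x$ centered at $y$, and an arbitrary smooth frame of $E$ near $y$. Then
\[
P=-\sum_{j,k}g^{jk}(x)\partial_j\partial_k+\sum_kc_k(x)\partial_k+c(x),
\qquad g^{jk}(x)=\delta^{jk}+O(|x|^2),
\]
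and we put $p(\xi)=\ii\sum_kc_k(0)\xi_k$. Let $b\sim b_r+b_{r-1}+\cdots$ be the total symbol of $B$, so that
\begin{equation}\label{symbol}
(Bu)(y)=\frac1{(2\pi)^d}\int_{\mathbb R^d}b(0,\xi)\,\sF u(\xi)\,d\xi
\end{equation}
for sections $u$ supported in a fixed small ball around $y$. We define two endomorphisms of $E_y$ by
\begin{align}
\sE_0(B)&=\frac1{(2\pi)^d}\int_{|\xi|=1}b_r(0,\xi)\,dS(\xi),\notag\\
\sE_1(B)&=\frac1{(2\pi)^d}\int_{|\xi|=1}\Big(b_{r-1}(0,\xi)-\frac{d+r-1}2\,b_r(0,\xi)\,p(\xi)\Big)dS(\xi).\label{E1}
\end{align}
The first derivatives of $g^{jk}$ vanish at $0$. By the composition formula, the two leading
terms of the symbol of $BP$ at $x=0$ are therefore $b_r|\xi|^2$ and $b_{r-1}|\xi|^2+b_rp$.
Since $BP$ has order $r+2$, substitution into \eqref{E1} gives
\begin{equation}\label{shift}
\sE_1(BP)=\sE_1(B).
\end{equation}

\subsection{Gaussian approximation}

The $H^s$ norm of $\sum_ju_j\phi_j$ is equivalent to $(\sum_j\langle\mu_j\rangle^{2s}|u_j|^2)^{1/2}$,
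by elliptic regularity and interpolation. Consequently
\begin{equation}\label{smooth}
\|e^{-tP}u\|_s\le C\,t^{-(s-s')/2}\|u\|_{s'}\qquad(s\ge s').
\end{equation}
Let $K_B(t,x,y)$ be the smooth kernel of $Be^{-tP}$ with respect to $\mu_g$.

\begin{proposition}\label{heat}
Suppose $r\ge1$ and put $n=d+r$. Then, uniformly in $y\in M$,
\[
K_B(t,y,y)=\sum_{k=0}^1\frac12\,\Gamma\Big(\frac{n-k}2\Big)\,\sE_k(B)\,t^{\frac{k-n}2}+O\big(t^{\frac34-\frac n2}\big).
\]
\end{proposition}

\begin{proof}
\textsc{Step 1}: The approximate kernel. Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $\kappa$ be a
smooth cut-off supported in the small ball and equal to $1$ near $0$. Put
\[
U_t=wG_t,\qquad w(x)=\kappa(x)\Big(1+\frac12\sum_kc_k(0)x^k\Big).
\]
We regard the columns of the matrix $U_t$ as sections of $E$. Since $\partial_tG_t=\sum_k\partial_k^2G_t$,
the error $R_t=(\partial_t+P)U_t$ equals
\[
\sum_{j,k}(\delta^{jk}-g^{jk})\,w\,\partial_j\partial_kG_t
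+\sum_k\Big(c_kw-2\sum_jg^{jk}\partial_jw\Big)\partial_kG_t+(Pw)\,G_t .
\]
In each term the coefficient of $\partial^\alpha G_t$ is $O(|x|^{|\alpha|})$; for the middle term
this is due to the choice of $w$. By Taylor's formula, $R_t$ is thus a finite sum of terms
\[
f(x)\,x^\beta\partial^\alpha G_t(x)=t^{-d/2}f(\sqrt t\,z)\,z^\beta\partial^\alpha G_1(z),\qquad z=x/\sqrt t,
\]
with $|\beta|=|\alpha|$ and $f\in C_c^\infty$. The functions $f(\sqrt t\,z)z^\beta\partial^\alpha G_1(z)$ are
bounded in $\sS(\mathbb R^d)$ for $0<t\le 1$. Hence, for every $N$,
\begin{equation}\label{FR}
|\sF R_t(\xi)|\le C_N\langle\sqrt t\,\xi\rangle^{-N}.
\end{equation}

\textsc{Step 2}: The error estimate. Put $s_0=-\frac d2-\frac14$ and $s_1=r+\frac d2+\frac14$, so that
$s_1-s_0=n+\frac12$. As $\langle\xi\rangle^{s_0}$ is square integrable and
$\sqrt\tau\langle\xi\rangle\le\langle\sqrt\tau\,\xi\rangle$ for $0<\tau\le1$, \eqref{FR} gives
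\[
\|R_\tau\|_{s_0}\le C,\qquad \|R_\tau\|_{s_1}\le C\tau^{-\frac n2-\frac14}.
\]
We combine \eqref{smooth} with the first bound if $\tau\le t/2$ and with the second if $\tau>t/2$.
In either case
\[
\|e^{-(t-\tau)P}R_\tau\|_{s_1}\le C\,t^{-\frac n2-\frac14}\qquad(0<\tau<t).
\]
As $t\to0$, the matrix $U_t$ tends to the identity times the delta distribution at $y$. So Duhamel's formula reads
\[
U_t-K_{\mathrm{Id}}(t,\cdot,y)=\int_0^te^{-(t-\tau)P}R_\tau\,d\tau,
\]
and the right hand side is $O(t^{\frac34-\frac n2})$ in $H^{s_1}$. The operator $B$ maps $H^{s_1}$ continuously into
$H^{\frac d2+\frac14}\subset C^0$. Therefore
\[
K_B(t,y,y)=(BU_t)(y)+O\big(t^{\frac34-\frac n2}\big).
\]

\textsc{Step 3}: The main term. We compute $(BU_t)(y)$ from \eqref{symbol}. Dropping $\kappa$ changes $U_t$ by
$O(t^\infty)$ in $\sS(\mathbb R^d)$, and turns $\sF U_t$ into $(1-tp(\xi))e^{-t|\xi|^2}$. Since
$t|p(\xi)|\le C\langle\xi\rangle^{-1}e^{t|\xi|^2/2}$, we have at $x=0$
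\[
b\,(1-tp)\,e^{-t|\xi|^2}=(b_r+b_{r-1}-t\,b_rp)\,e^{-t|\xi|^2}+O\big(\langle\xi\rangle^{r-2}e^{-t|\xi|^2/2}\big).
\]
The remainder has integral $O(t^{\frac34-\frac n2})$, as one sees on increasing the exponent $r-2$ to $r-\frac32>-d$.
The functions $b_r$, $b_{r-1}$ and $b_rp$ are homogeneous of degrees $r$, $r-1$ and $r+1$. By
\begin{equation}\label{gamma}
\int_0^\infty\rho^{a-1}e^{-t\rho^2}d\rho=\tfrac12\,\Gamma(\tfrac a2)\,t^{-a/2}\qquad(a>0),
\end{equation}
radial integration of the three main terms produces the factors
\[
\tfrac12\Gamma(\tfrac n2)\,t^{-\frac n2},\qquad
\tfrac12\Gamma(\tfrac{n-1}2)\,t^{\frac{1-n}2},\qquad
-\tfrac12\Gamma(\tfrac{n+1}2)\,t^{\frac{1-n}2}.
\]
The expansion now follows from $\Gamma(\frac{n+1}2)=\frac{n-1}2\Gamma(\frac{n-1}2)$. It is uniform in $y$ because $M$ is compact and,
locally, the coordinates and frames can be chosen to depend smoothly on $y$.
\end{proof}

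The left hand side in Proposition \ref{heat} involves no choices. So $\sE_1(B)$ is independent of
the normal coordinates and the frame if $r\ge1$, and by \eqref{shift} the same holds for every $r$.
It is thus a smooth section of $\End(E)$.

\section{Mollified counting coefficients}\label{s3}

\subsection{Comparison with the heat trace}

We separate the two halves of the spectrum by testing $N_A'$ against an even and an odd function.

\begin{proposition}\label{count}
For every classical pseudodifferential operator $A$ of order $m\in\mathbb R$,
\[
\sA_1(A,D)=\frac12\int_M\Tr\big(\sE_1(A)+\sE_1(AD)\big)\,d\mu_g .
\]
\end{proposition}

\begin{proof}
Let $h\ge0$ be an integer with $m+h\ge2$. Put $n=d+m+h\ge3$ and $f_t(\mu)=\mu^he^{-t\mu^2}$.
The inverse Fourier transform of $f_t$ is a constant multiple of $\partial_s^h(t^{-1/2}e^{-s^2/4t})$, and
$1-\sF\chi$ vanishes near $s=0$. Their product thus tends to $0$ in $\sS(\mathbb R)$ as $t\to0$.
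Since $N_A'$ is tempered, it follows that
\[
\mathrm{tr}(AD^he^{-tP})=\langle N_A',f_t\rangle=\int_{\mathbb R}(\chi*N_A')(\mu)\,\mu^he^{-t\mu^2}d\mu+o(1).
\]
By \eqref{defA}, for all $\mu>0$,
\[
\mu^h(\chi*N_A')(\pm\mu)=\sum_{k=0}^1\sA_k(A,\pm D)\,\mu^{n-k-1}+O(1+\mu^{n-3}).
\]
So by \eqref{gamma} the trace equals
\[
\sum_{k=0}^1\frac12\,\Gamma\Big(\frac{n-k}2\Big)\big(\sA_k(A,D)+(-1)^h\sA_k(A,-D)\big)\,t^{\frac{k-n}2}+O\big(t^{1-\frac n2}\big).
\]
It also equals $\int_M\Tr K_{AD^h}(t,y,y)\,d\mu_g(y)$. Comparison with Proposition \ref{heat} yields
\[
\sA_1(A,D)+(-1)^h\sA_1(A,-D)=\int_M\Tr\sE_1(AD^h)\,d\mu_g .
\]
By \eqref{shift}, $\sE_1(AD^h)$ is $\sE_1(A)$ for even $h$ and $\sE_1(AD)$ for odd $h$.
Adding the identities for two consecutive values of $h$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

In a fixed frame of $E$, the sub-principal symbol of $B$ is the matrix function on the punctured
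cotangent bundle that is given in any coordinates by
\begin{equation}\label{sub}
\Sub(B)=b_{r-1}+\frac\ii2\sum_k\frac{\partial^2b_r}{\partial x^k\partial\xi_k}
+\frac\ii2\sum_k\frac{\partial b_r}{\partial\xi_k}\,\frac{\partial\log\sqrt{\det(g_{ij})}}{\partial x^k}
\end{equation}
(see \cite[Section 5.2]{DH}; half-densities are trivialized by $\sqrt{\mu_g}$).
At the center $y$ of normal coordinates the last sum vanishes, and $\Sub(P)(y,\xi)=p(\xi)$.

The middle term contributes only a divergence. Indeed, $f=\Tr\sigma_B$ is a globally defined function on
$T^*M\setminus0$. Its differential $d_\xi f$ along the fibre $T_x^*M$ takes values in $T_xM$, so
\[
X(x)=\int_{|\xi|_g=1}d_\xi f(x,\xi)\,dS(\xi)
\]
is a smooth complex vector field on $M$. Since $g^{jk}=\delta^{jk}+O(|x|^2)$, its components in normal coordinates are
$\int_{|\xi|=1}\partial_{\xi_k}f(x,\xi)\,dS(\xi)+O(|x|^2)$, with integration over the Euclidean sphere. Hence
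\[
\operatorname{div}X(y)=\int_{|\xi|=1}\sum_k\frac{\partial^2f}{\partial x^k\partial\xi_k}(0,\xi)\,dS(\xi).
\]
Comparing \eqref{sub} with \eqref{E1}, we find at every point $y$ that
\begin{multline*}
\int_{|\xi|_g=1}\Tr\Big(\Sub(B)-\frac{d+r-1}2\,\sigma_B\Sub(P)\Big)dS(\xi)\\
=(2\pi)^d\Tr\sE_1(B)+\frac\ii2\operatorname{div}X .
\end{multline*}
The right hand side does not depend on the frame, and $\int_M\operatorname{div}X\,d\mu_g=0$.
Taking $B=A$ and $B=AD$, we obtain Theorem \ref{thm1} from Proposition \ref{count}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{ss2}

Define an $\End(E)$-valued one-form by
\[
L(Y)=\tfrac12\big(\gamma(Y)\psi+\psi\gamma(Y)\big),\qquad L_k=L(e_k).
\]
Since $\gamma_k^2=-1$,
\begin{equation}\label{psiL}
\psi+\sum_k\gamma_kL_k=\frac{\widehat\psi-(d-2)\psi}2 .
\end{equation}
Take normal coordinates at $y$ with $\partial_k=e_k$ at $y$, and a frame of $E$ in which the connection form of $\nabla$
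vanishes at $y$. Then $D=\sum_k\gamma(dx^k)\partial_k+q(x)$ with $q(0)=\psi(y)$, and by compatibility the
first derivatives of the matrices $\gamma(dx^k)$ vanish at $0$. Squaring gives $c_k(0)=2L_k$, that is,
$p(\xi)=2\ii\sum_kL_k\xi_k$. For $B=D$ the integrand in \eqref{E1} is therefore
\[
\psi+d\sum_{j,k}\gamma_jL_k\,\xi_j\xi_k .
\]
The unit sphere has volume $2\pi^{d/2}/\Gamma(\frac d2)$, and the mean of $\xi_j\xi_k$ over it is $\delta_{jk}/d$. Thus
\begin{equation}\label{ED}
\frac12\,\sE_1(D)=\frac1{(4\pi)^{d/2}\,\Gamma(\frac d2)}\Big(\psi+\sum_k\gamma_kL_k\Big).
\end{equation}
From \eqref{E1} we also have $\sE_1(FD)=F\sE_1(D)$, and $\sE_1(F)=0$ because $p$ is odd.
Proposition \ref{count}, \eqref{psiL} and \eqref{ED} now give the formula for $\sA_1(F,D)$.
As $F$ is arbitrary, \eqref{AL} gives \eqref{L1}. \qed

\section{Vanishing of the second coefficient}\label{s4}

In this section we prove Theorem \ref{thm3}. If $D$ is a generalized Dirac operator, we may take $\psi=0$ in \eqref{L1},
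and so $\sL_1(D)=0$.

Conversely, suppose $\sL_1(D)=0$ and write $D=\gamma\nabla+\psi$ with $\nabla$ compatible.
By \eqref{L1} and \eqref{psiL},
\begin{equation}\label{hyp}
\psi=-\sum_k\gamma_kL_k ,
\end{equation}
which says that $D=\gamma(\nabla-L)$. It remains to show that the connection $\nabla-L$ is compatible with $\gamma$,
that is, that at each point $y$ every $L_k$ commutes with every $\gamma_j$.

The conjugations $\omega\mapsto\gamma_k\omega\gamma_k^{-1}$ are commuting involutions of $\End(E_y)$, because
$\gamma_k^2=-1$ and $\gamma_j\gamma_k=\pm\gamma_k\gamma_j$. Hence the maps
\[
\Pi_k\omega=\tfrac12(\omega+\gamma_k\omega\gamma_k^{-1})\qquad(1\le k\le d)
\]
are commuting projections. The range of $\Pi_k$ consists of the endomorphisms that commute with $\gamma_k$, and its
kernel of those that anticommute with $\gamma_k$. We have $L_k=\gamma_k\,\Pi_k\psi$, so \eqref{hyp} states that $\psi$ is fixed by
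\[
\Sigma=\Pi_1+\dots+\Pi_d .
\]
Let $j\ne k$. Then $\Pi_j\Pi_k\psi$ is fixed by $\Sigma$ as well. But simultaneous diagonalization of the projections shows that
all eigenvalues of $\Sigma$ on the range of $\Pi_j\Pi_k$ are at least $2$. Therefore $\Pi_j\Pi_k\psi=0$.

Thus $\Pi_k\psi$ commutes with $\gamma_k$ and anticommutes with every other $\gamma_j$. The same is true of $\gamma_k$ itself.
Their product $L_k$ therefore commutes with all the $\gamma_j$, and Theorem \ref{thm3} is proved. \qed

\begin{remark}
The argument also covers the version without self-adjointness in \cite[Theorem 5.1]{LS}. Section \ref{s2} used
self-adjointness only to obtain \eqref{smooth}. That estimate holds for every Laplace type operator $P$, by the
holomorphy of the semigroup $e^{-tP}$, elliptic regularity and interpolation. So for any Dirac type operator,
Proposition \ref{heat} with $B=D$ and \eqref{ED} show that the coefficient of $t^{-d/2}$ in $K_D(t,y,y)$ is
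\[
\mathscr H_1(D,D^2)=\frac1{(4\pi)^{d/2}}\cdot\frac{\widehat\psi-(d-2)\psi}2 .
\]
By the purely algebraic argument above, it vanishes identically exactly for generalized Dirac operators.
\end{remark}

\end{document}
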